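# The parking process under a first-moment condition: hydrodynamic limit and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random greedy independent set in random graphs with given degrees, assuming only that the degree distribution and its mean converge. For both the configuration model and the uniform simple graph, we prove a hydrodynamic limit in closed form and a central limit theorem with explicit variance. The first result improves the theorem of Bermolen, Jonckheere and Moyal and settles an open problem of Brightwell, Janson and Luczak. We also prove a central limit theorem for arbitrary graphs with uniformly integrable degrees.

## 1. Introduction

### 1.1 Setting

Graphs are finite and may have loops and multiple edges. We write $N(v)$ for the set of neighbours of $v$ other than $v$, and $N[v]=N(v)\cup\{v\}$.

Give the vertices independent uniform labels $T_v\in[0,1]$. At time $T_v$, select $v$ unless a vertex of $N(v)$ is already selected. Let $I_t(G)$ be the set selected by time $t$, and put
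$$I(G)=I_1(G),\qquad S(G)=|I(G)|,\qquad f(G)=\mathbb E[S(G)\mid G].$$
Subgraphs use the same labels. The vertices of $A_t=V\setminus N[I_t]$ are *available*. For a graph on $n$ vertices, let
$$\mu^n_t(j)=\tfrac1n\#\{v\in A_t:\deg_{G[A_t]}v=j\}.$$

For a degree sequence $(d_v)_{v\in[n]}$, the *two models* are the configuration multigraph and the uniform simple graph with these degrees, assumed to exist. Our hypothesis is that, for a probability distribution $(p_k)$,
$$\tfrac1n\#\{v:d_v=k\}\to p_k\quad(k\ge0),\qquad \tfrac1n\sum_v d_v\to\lambda:=\sum_k kp_k\in(0,\infty).\tag{H}$$
It implies uniform integrability:
$$\lim_{K\to\infty}\sup_n\tfrac1n\sum_v d_v\mathbf 1\{d_v>K\}=0.\tag{U}$$

### 1.2 Previous results

Bermolen, Jonckheere and Moyal [3] proved, for the configuration model and under a sixth-moment assumption, that $\mu^n$ converges to the solution of an infinite differential system.

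Brightwell, Janson and Luczak [6] found the limit of $S/n$, and the degree distribution of $I$, for the configuration model under (H). For simple graphs they need in addition $\sum_v d_v^2=O(n)$. They leave the removal of this condition as an open problem [6, Remark 1.3]. The law of large numbers of Krivelevich, Mészáros, Michaeli and Shikhelman [11] covers locally convergent graphs with subfactorial path growth, a condition that fails when $\sum k^2p_k=\infty$. Large deviations are known for bounded degrees [2].

Central limit theorems for $S$ are known for deterministic graphs of bounded degree (Penrose and Sudbury [14]), for Erdős–Rényi graphs [4] and for uniform trees [13]. Shaikh [15] bounds the variance for triangle-free graphs. I know of no central limit theorem for $S$ in general random graphs with given degrees. The tools developed for other statistics of these graphs [1, 9, 10] require at least a second moment.

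### 1.3 New results

Let $g(z)=\sum_k p_kz^k$. For $0\le t\le1$, define $x_t$, $y_t$ and the measure $\mu_t$ by
$$\dot x_t=-\frac{g'(x_t)}\lambda,\quad x_0=1,\qquad y_t=\frac{(1-t)g'(x_t)}\lambda,\qquad \sum_j\mu_t(j)z^j=(1-t)\,g(x_t-y_t+y_tz).$$

**Theorem 1.** Assume (H). In both models, in probability,
$$\sup_{0\le t\le1}\sum_j(1+j)\,|\mu_t^n(j)-\mu_t(j)|\to0 .$$
Moreover, for each $k$ and $t$, in probability,
$$\tfrac1n\#\{v\in I_t:d_v=k\}\to p_k\int_0^tx_s^k\,ds,\qquad \frac Sn\to\int_0^1g(x_s)\,ds .$$

The time $s$ of [3], with unit clock rate, corresponds to $t=1-e^{-s}$. Random degrees satisfying (H) in probability are covered by conditioning. Thus Theorem 1 replaces six moments by one, gives the limit explicitly, holds uniformly over all time in a stronger norm, and includes simple graphs. The substitution $x=e^{-\sigma}$ gives the formulas of [6], so their problem has a positive answer.

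For the fluctuations, assume $p_0+p_1<1$. Then $g'(z)<\lambda$ for $z<1$, so $x_1>0$. For $0<t<1$ put
$$a_k(t)=\frac1{(1-t)x_t^k}\int_t^1\Big(x_s^k-kx_s^{k-1}\frac{g(x_s)-g(x_1)}{g'(x_s)}\Big)ds,\qquad b(t)=\frac1{\lambda x_t^2}\int_t^1\big(g(x_s)-g(x_1)\big)ds .$$
Let $Y_1(t),Y_2(t),\dots$ be independent. Each equals $a_j(t)$ with probability $(1-t)jp_jx_t^{j-2}/\lambda$ for $j\ge1$, and equals $0$ with the remaining probability $1-y_t/x_t$. Define
$$\sigma^2=\sum_k p_k\int_0^1x_t^k\;\mathbb E\Big[\Big(1-a_k(t)-2kb(t)-\sum_{i=1}^kY_i(t)\Big)^2\Big]dt.\tag{1}$$

**Theorem 2.** Assume (H) and $p_0+p_1<1$. Then $0<\sigma^2<\infty$, and in both models
$$\frac{\operatorname{Var}S}{n}\to\sigma^2,\qquad \frac{S-\mathbb ES}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2).$$

For random regular graphs of degree $2$, $3$ and $4$, formula (1) gives $e^{-4}$, $3/128$ and $2/81$. The first value agrees with the known variance for the path [14].

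**Theorem 3.** Let $G_n$ be graphs on $n$ vertices.

(a) If $G_n$ converges locally in probability to a locally finite random rooted graph, then $S(G_n)/n$ converges in probability to a constant determined by the law of the limit.

(b) Suppose the $G_n$ are deterministic and their degrees satisfy (U). Then $\operatorname{Var}S\le\sum_vd_v$. Along any subsequence on which $\operatorname{Var}S/n\to s^2$, we have $(S-\mathbb ES)/\sqrt n\Rightarrow\mathcal N(0,s^2)$.

Part (a) removes the growth hypothesis of [11]. Part (b) replaces the bounded degrees of [14] by (U).

Bounded average degree would not suffice in Theorem 1 or Theorem 3(b). The star has $p_1=1$, yet $S/n\to1$. For $K_{k,2k}$ with $k=\lfloor\sqrt n\rfloor$, padded with isolated vertices, $(S-\mathbb ES)/\sqrt n$ has a two-point limit.

Under (H) the probability that the configuration model is simple may tend to zero, so we treat simple graphs directly. The two main new tools are a bound on how far the effect of deleting a vertex travels (Proposition 4) and a bound on the effect of conditioning on one edge (Lemma 8).

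Throughout, $\varepsilon_K$ denotes a quantity that tends to $0$ as $K\to\infty$, uniformly in $n$.

## 2. Deleting a vertex

Induction along the order of the labels gives the following fact.

**(F)** Deleting vertices outside $I_t(G)$ does not change $I_t(G)$.

**Proposition 4.** For every graph $G$ and vertex $v$,
$$\mathbb E|I(G)\triangle I(G-v)|\le1,\qquad \mathbb E\sum_{w\in I(G)\triangle I(G-v)}\operatorname{dist}(v,w)\le|N(v)| .$$

The first inequality is due to Censor-Hillel, Haramaty and Karnin [7], and a proof by conditioning on the first vertex appears in [15]. The second is the new part.

*Proof.* Fix a total order $\prec$ on the vertices. For $u\in N(v)$, obtain $G^{v,u}$ by deleting $v$ and all $w\in N(v)$ with $w\prec u$. Write $\nabla_vG=\mathbf 1_{I(G)}-\mathbf 1_{I(G-v)}$.

By (F), $I(G)=I(G-v)$ if $v\notin I(G)$, and $I(G)=\{v\}\cup I(G-N[v])$ otherwise. Telescoping gives
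$$\nabla_vG=\mathbf 1\{v\in I(G)\}\Big(\mathbf 1_{\{v\}}-\sum_{u\in N(v)}\nabla_uG^{v,u}\Big).\tag{2}$$

A *chain* of length $k$ is a sequence $\gamma=(v_0,\dots,v_k)$ with $v_0=v$ and $v_{i+1}\in N_{G_i}(v_i)$, where $G_0=G$ and $G_{i+1}=G_i^{v_i,v_{i+1}}$. It is *active* if $v_i\in I(G_i)$ for every $i\le k$. By iterating (2), every vertex of $I(G)\triangle I(G-v)$ is the endpoint of an active chain. Let $P_\gamma$ be the probability that $\gamma$ is active. It suffices to prove
$$\sum_\gamma P_\gamma=1,\qquad \sum_\gamma(k(\gamma)+1)P_\gamma\le1+|N(v)|.\tag{3}$$

The number $Z(G,v)$ of active chains satisfies
$$Z(G,v)=\mathbf 1\{v\in I(G)\}\Big(1+\sum_{u\in N(v)}Z(G^{v,u},u)\Big).$$
We prove $\mathbb EZ=1$ by induction on the number of vertices, conditioning on the vertex $w$ with the smallest label.

- If $w=v$, the conditional mean is $1+|N(v)|$.
- If $w\in N(v)$, then $Z=0$.
- Otherwise $Z(G,v)=Z(G-N[w],v)$, so the conditional mean is $1$. This identity follows inductively from the recursion: $w$ belongs to every $G^{v,u}$, and the terms with $u\in N(w)$ vanish.

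Averaging over $w$ proves the first part of (3).

Next, the labels increase along an active chain. Indeed, if $v_i\in I(G_i)$, then by (F) the graphs $G_i$ and $G_{i+1}$ select the same vertices before time $T_{v_i}$, and $v_{i+1}$ is not among them.

Let $\theta_i$ be the smallest label of a neighbour of $v_i$ in $I(G_i-\{v_i,\dots,v_k\})$, or $1$ if there is none. It depends only on labels outside $\gamma$. By (F), $\gamma$ is active exactly when
$$T_{v_0}<\dots<T_{v_k}\quad\text{and}\quad T_{v_i}<\theta_i\ \text{ for all }i.$$
If also $T_v>\epsilon$, then applying $t\mapsto(t-\epsilon)/(1-\epsilon)$ to the labels on $\gamma$ preserves these conditions. This map multiplies volume by $(1-\epsilon)^{-k-1}$. Hence
$$\mathbb P(\gamma\text{ active},\,T_v>\epsilon)\le(1-\epsilon)^{k+1}P_\gamma ,$$
and so
$$\sum_\gamma\big(1-(1-\epsilon)^{k(\gamma)+1}\big)P_\gamma\le\mathbb E[Z\mathbf 1\{T_v\le\epsilon\}].$$
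Divide by $\epsilon$ and let $\epsilon\to0$. The right side tends to $\mathbb E[Z\mid v\text{ is first}]=1+|N(v)|$. This proves (3). ∎

For a vertex set $W$ and an edge $e$, it follows that
$$\mathbb E|I(G)\triangle I(G-W)|\le|W|,\qquad |f(G)-f(G-e)|\le2 .\tag{4}$$
For the second bound, delete an endpoint of $e$ from both graphs.

We also obtain a local approximation. Suppose $G$ has at most $n$ vertices and $\deg v\le d_v$ for all $v$. Let $G_{\le K}$ be the subgraph induced by $\{v:d_v\le K\}$. Let $\tilde I$ consist of the vertices of $G_{\le K}$ that are selected when the algorithm is run on their own $R$-ball in $G_{\le K}$. A vertex lies in $\tilde I\triangle I(G_{\le K})$ only if it starts a path of $R$ edges with decreasing labels. Therefore
$$\mathbb E|I(G)\triangle\tilde I|\le\#\{v:d_v>K\}+nK^R/R!.\tag{5}$$

*Proof of Theorem 3(a).* Take $d_v=\deg v$. For fixed $K$ and $R$, the quantity $|\tilde I|/n$ is an average of a bounded function of the labelled $(R+1)$-balls. It therefore converges in probability to a constant determined by the local limit. Let $R\to\infty$ and then $K\to\infty$. By (5), these constants converge, and $S/n$ converges to their limit. ∎

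## 3. Stability of the increments of $f$

Fix degree sequences satisfying (U). A graph on a subset of $[n]$ is *admissible* if $\deg v\le d_v$ for all its vertices. The bound $\sum_{v\in W}d_v\le K|W|+\varepsilon_Kn$ has two consequences, uniformly in $n$ and in the admissible graph.

**(U1)** For fixed $R$, the $R$-neighbourhood of a set of at most $\epsilon n$ vertices has size and total degree at most $\delta(\epsilon)n$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$.

**(U2)** For fixed $R$, the number of vertices whose $R$-ball has more than $L$ vertices is at most $\varepsilon_Ln$. This follows by applying (U1) to the vertices of large degree.

An *operation at $v$* is the deletion $z$ of $v$, of $N[v]$, or of one edge at $v$. Put $D_z(G)=f(G)-f(G-z)$, with $D_z(G)=0$ if the vertex or edge is absent. Define
$$\omega_n(\epsilon)=\frac1n\max\sum_z|D_z(G)-D_z(G-W)|,$$
where the maximum is over admissible $G$ and $|W|\le\epsilon n$. By (4), the operations at $v$ contribute at most $2(3d_v+2)$ to the sum. In particular $\omega_n$ is uniformly bounded.

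**Lemma 5.** $\lim_{\epsilon\to0}\limsup_n\omega_n(\epsilon)=0$.

*Proof.* It suffices to show that the sum is $o(n)$ whenever $|W|=o(n)$. Put $G'=G-W$ and $\rho(w)=\mathbb P(w\in I(G)\triangle I(G'))$. By (4), $\sum_w\rho(w)=o(n)$. So there is $\rho_n\to0$ such that $W^+=W\cup\{w:\rho(w)>\rho_n\}$ has size $o(n)$.

Fix $K,R,L$. Call $v$ *good* if $d_w\le K$ throughout $N[v]$, and the $(R+1)$-ball $B$ about $v$ in $G$ has at most $L$ vertices and avoids $W^+$. By (U1) and (U2), the operations at the other vertices contribute at most $(\varepsilon_K+\varepsilon_L+o(1))n$, where $\varepsilon_L$ may depend on $R$. Let $z$ be an operation at a good vertex $v$.

*Outside $B$.* The second inequality of Proposition 4 gives
$$\mathbb E\big|(I(G)\triangle I(G-z))\setminus B\big|\le(K+1)^2/R .$$
For $z=N[v]$, delete the vertices one at a time. For an edge, compare both graphs with $G-v$. The same bound holds for $G'$, because deletions can only increase distances.

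*Inside $B$.* Let $X\subseteq N[v]$ and $w\in B\setminus X$. The event
$$\{w\in I(G-X)\triangle I(G'-X),\ T_w<1-\delta\}$$
is independent of the labels on $X$. If it occurs and all labels on $X$ exceed $1-\delta$, then $w\in I(G)\triangle I(G')$ by (F). Hence
$$\mathbb P\big(w\in I(G-X)\triangle I(G'-X)\big)\le\delta+\delta^{-K-1}\rho_n$$
for every $\delta\in(0,1)$. So with probability $1-o(1)$, the sets $I(G-X)$ and $I(G'-X)$ agree on $B$ for all $X\subseteq N[v]$.

This also covers an edge $e$ at $v$. Take $X=N_{G-e}[v]$. Then $I(G-e)=I(G-v)$ if some vertex of $X\cap I(G-v)$ has a label below $T_v$. Otherwise $I(G-e)=\{v\}\cup I(G-X)$. The same holds for $G'$.

Together, the two estimates give $|D_z(G)-D_z(G')|\le2(K+1)^2/R+o(1)$. There are at most $K+2$ operations at a good vertex. Let $n,L,R,K\to\infty$ in that order. ∎

## 4. The central limit theorem for arbitrary graphs

We use the martingale central limit theorem in the following form [12, Chapter 5, §5]. Let $M^n$ be square-integrable martingales on $[0,1]$ starting at $0$. Suppose that $\langle M^n\rangle_1\to s^2$ in probability, and that $\mathbb E\sum_t(\Delta M_t^n)^2\mathbf 1\{|\Delta M^n_t|>\epsilon\}\to0$ for every $\epsilon>0$. Then $M_1^n\Rightarrow\mathcal N(0,s^2)$.

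**Lemma 6.** Assume (U). Let $M_t=\sum_vJ_v\mathbf 1\{T_v\le t\}$ be martingales with
$$|J_v|\le C(d_v+1),\qquad \mathbb EJ_v^2\le C(d_v+1).$$
Let $V_K$ be the value at time $1$ of the compensator of $\frac1n\sum_{d_v\le K}J_v^2\mathbf 1\{T_v\le t\}$. Then $|\mathbb EM_1^2/n-\mathbb EV_K|\le\varepsilon_K$.

If, in addition, $V_K-\mathbb EV_K\to0$ in $L^1$ for every $K$ and $\mathbb EM_1^2/n\to s^2$, then $M_1/\sqrt n\Rightarrow\mathcal N(0,s^2)$.

*Proof.* The variable $\langle M\rangle_1/n-V_K$ is nonnegative, with mean $\frac1n\sum_{d_v>K}\mathbb EJ_v^2\le\varepsilon_K$. This gives the first claim and the convergence of the bracket. For fixed $K$ and large $n$, the inequality $|J_v|>\epsilon\sqrt n$ forces $d_v>K$. So the same bound gives the Lindeberg condition. ∎

*Proof of Theorem 3(b).* Reveal the labels in increasing order. At time $t$, each available vertex is selected at rate $1/(1-t)$. The Doob martingale of $S$ is $|I_t|+f(G[A_t])$.

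When $v$ is selected from $\Gamma=G[A_{t-}]$, the martingale jumps by
$$J_v=1-D_{N[v]}(\Gamma)=f(\Gamma-N(v))-f(\Gamma).$$
Put $J_v=0$ if $v$ is never selected. Let $\nu_t=|N(v)\cap A_t|\,\mathbf 1\{v\in A_t\}$. By (4), $|J_v|\le\nu_{T_v-}\le d_v$. The process $\nu_t$ is nonincreasing and drops to zero at rate at least $\nu_t/(1-t)$. Therefore
$$\mathbb EJ_v^2\le\mathbb E\int_0^1\frac{\nu_t^2}{1-t}\,dt\le\nu_0\le d_v .$$
This proves the variance bound.

In Lemma 6 we have $V_K=\int_0^1\psi(A_t)\,dt/(1-t)$, where
$$\psi(A)=\frac1n\sum_{v\in A,\ d_v\le K}\big(1-D_{N[v]}(G[A])\big)^2\le\frac{K^2|A|}n .$$
Since $\mathbb E|A_t|\le(1-t)n$, by dominated convergence it suffices to show that $\mathbb E|\psi(A_t)-\mathbb E\psi(A_t)|\to0$ for fixed $t$.

If $|A\triangle A'|\le\epsilon n$, then comparison with $A\cap A'$ gives $|\psi(A)-\psi(A')|\le C_K(\epsilon+\omega_n(\epsilon))$. Define
$$\psi_L(A)=\min_{A'}\big(\psi(A')+L|A\triangle A'|/n\big).$$
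This function is $L/n$-Lipschitz. A minimiser satisfies $|A\triangle A'|\le K^2n/L$, so Lemma 5 gives $\limsup_n\|\psi-\psi_L\|_\infty\to0$ as $L\to\infty$.

Fix $L$ and $\epsilon$. Form $\tilde I$ with parameters $K'$ and $R$. Let $\tilde A$ consist of the vertices of $G_{\le K'}$ that have label above $t$ and no neighbour in $\tilde I$ with label at most $t$. Then
$$A_t\triangle\tilde A\subseteq\{v:d_v>K'\}\cup N[I\triangle\tilde I].$$
By (5) and (U1), we can choose $K'$ and $R$ so that $\mathbb E|A_t\triangle\tilde A|\le\epsilon n/L$. Then $\mathbb E|\psi_L(A_t)-\psi_L(\tilde A)|\le\epsilon$.

Changing one label changes $\tilde A$ in a bounded number of vertices. The Efron–Stein inequality gives $\operatorname{Var}\psi_L(\tilde A)=O(1/n)$. Let $n\to\infty$, then $\epsilon\to0$, then $L\to\infty$. ∎

## 5. Conditioning on edges

From now on (H) holds and $G$ is drawn from either model. Note that $\max_vd_v=o(n)$.

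A *history* $H$ is a set of edges (in the configuration model, a partial pairing) contained in $G$ with positive probability. Write $\mathbb P_H$ for the law given $H\subseteq G$, and put
$$r_v=d_v-\deg_Hv,\qquad m=m(H)=\sum_vr_v.$$
In this section $c>0$ is fixed but arbitrary, and all estimates are uniform over histories with $m\ge cn$.

Estimates like the next one are known; see Gao and Ohapkin [8]. We give the switching proof because Lemma 8 builds on it.

**Lemma 7.** If $v\ne w$ are not adjacent in $H$, then $\mathsf p=\mathbb P_H(vw\in G)$ satisfies
$$(1-o(1))\frac{r_vr_w}{m+r_vr_w}\le\mathsf p\le(1+o(1))\frac{r_vr_w}m .$$

*Proof.* In the configuration model, the number $X$ of edges joining $v$ and $w$ has $\mathbb EX=r_vr_w/(m-1)$ and $\mathbb EX(X-1)\le\mathbb EX\cdot r_vr_w/(m-3)$. The first and second moment methods give the claim.

In the simple model, let $\chi=\mathbf 1\{vw\in G\}$ and consider the switching
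$$\{vw,\ v'w'\}\longleftrightarrow\{vv',\ ww'\}.$$

If $\chi=1$, there are $m$ ordered pairs $(v',w')$ with $v'w'\in G\setminus H$. Call such a pair *valid* if $v'\notin N[v]$ and $w'\notin N[w]$. The number $B_1$ of invalid pairs is at most the total degree of $N[v]$ plus that of $N[w]$. By (U1), $B_1=o(n)$ deterministically.

If $\chi=0$, the number of reverse switchings is $r_vr_w-B_0$. Here, for any $G\supseteq H$, we let $B_0$ count the pairs $(v',w')$ of vertices outside $\{v,w\}$ such that $vv',ww'\in G\setminus H$ and either $v'=w'$ or $v'w'\in G$. Double counting gives
$$\mathbb E_H[\chi(m-B_1)]=\mathbb E_H[(1-\chi)(r_vr_w-B_0)].\tag{6}$$
This proves the upper bound.

Applying the upper bound to two or three edges in succession gives
$$\mathbb E_HB_0\le\frac{2r_vr_w}{m^2}\sum_{v',w'}d_{v'}d_{w'}\theta_{v'w'}.$$
Here $\theta_{v'w'}=1$ for the $O(n)$ pairs with $v'=w'$ or $v'w'\in H$, and $\theta_{v'w'}=\min(1,2d_{v'}d_{w'}/m)$ otherwise. The terms involving a degree above $K$ sum to at most $\varepsilon_Kn^2$, and the others sum to $O_K(n)$. Hence
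$$\mathbb E_HB_0=o(r_vr_w).\tag{7}$$
Now (6) gives $m\mathsf p\ge r_vr_w(1-\mathsf p-o(1))$, which is the lower bound. ∎

Lemma 7 has the following consequence, which is immediate in the configuration model.

**(N)** If $d_v$ is bounded, then the $r_v$ unrevealed neighbours of $v$, in random order, are within total variation distance $o(1)$ of independent samples from the distribution $(r_w/m)_w$.

Indeed, each tuple of distinct vertices outside $N_H[v]$ with degrees at most $K$ has probability $(1+o(1))\prod_i(r_{w_i}/m)$. These tuples have mass at least $1-\varepsilon_K-o(1)$ under the product law.

Call a function $F$ on admissible graphs with vertex set $[n]$ *$L$-Lipschitz* if deleting an edge changes it by at most $L$.

**Lemma 8.** Let $F$ be $L$-Lipschitz, and let $H+vw$ be a history that extends $H$ by one edge. For $n\ge n_0(c)$,
$$|\mathbb E_{H+vw}F-\mathbb E_HF|\le5L.\tag{8}$$
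If $d_v$ and $d_w$ are bounded and $F$ does not depend on edges at $v$ or $w$, then
$$\mathbb E_{H+vw}F-\mathbb E_HF=\frac2m\,\mathbb E_{H+vw}\sum_{e\in G\setminus H}\big(F(G)-F(G-e)\big)+o(L).\tag{9}$$

*Proof.* We may take $L=1$.

*Configuration model.* Let $\alpha\beta$ be the new pair of half-edges. Sample from $\mathbb P_{H+vw}$. Choose $\alpha'$ uniformly among the $m-1$ half-edges other than $\alpha$ that are unpaired in $H$. If $\alpha'\ne\beta$, let $\beta'$ be its partner, and replace $\alpha\beta,\alpha'\beta'$ by $\alpha\alpha',\beta\beta'$. The result has law $\mathbb P_H$, and both claims follow.

*Simple model.* Let $\kappa(\ell)$ be the maximum of the left side of (8) over all histories with $m\ge\ell$ and all one-edge extensions. Put $\bar F=F-\mathbb E_HF$. If $Q$ is a set of at most four edges, then conditioning on one edge at a time gives
$$|\mathbb E_H[\bar F\mathbf 1\{Q\subseteq G\}]|\le4\kappa(m-6)\,\mathbb P_H(Q\subseteq G).\tag{10}$$

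Write $G^*$ for the result of a valid switching of $G$. Repeat the double count (6) with the weight $\bar F$. Since $\mathbb E_H\bar F=0$, we get
$$(m+r_vr_w)\,\mathbb E_H[\bar F\chi]=\mathbb E_H\Big[\chi\sum_{\rm valid}\big(F(G)-F(G^*)\big)\Big]+\mathbb E_H[\bar FB_1\chi]-\mathbb E_H[\bar FB_0(1-\chi)].$$

Apply inclusion–exclusion to the conditions $v'\in N[v]$ and $w'\in N[w]$. This writes $B_1\chi$ as a signed sum of indicators $\mathbf 1\{Q\subseteq G\}$ with $|Q|\le4$, whose unsigned sum is at most $3B_1\chi$. Likewise $B_0-B_0\chi$ is such a signed sum, with unsigned sum at most $2B_0$. By (10), the last two terms above have total absolute value at most
$$4\kappa(m-6)\big(3\mathbb E_H[B_1\chi]+2\mathbb E_HB_0\big)=o(1)\,\kappa(m-6)\,\mathsf p\,(m+r_vr_w).$$
Here we used $B_1=o(n)$, estimate (7) and the lower bound in Lemma 7. The factor $o(1)$ does not depend on $F$.

Since $\mathbb E_H[\bar F\chi]=\mathsf p\,(\mathbb E_{H+vw}F-\mathbb E_HF)$, we conclude that
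$$\mathbb E_{H+vw}F-\mathbb E_HF=\frac{\mathbb E_{H+vw}\sum_{\rm valid}\big(F(G)-F(G^*)\big)}{m+r_vr_w}+o(1)\,\kappa(m-6).\tag{11}$$

A switching changes four edges. Applying (11) with $c/2$ in place of $c$ gives, for large $n$,
$$\kappa(\ell)\le4+\tfrac1{10}\kappa(\ell-6)\qquad(\ell\ge cn/2).$$
Iterate this $\lfloor cn/12\rfloor$ times and use the trivial bound $\kappa\le\sum_vd_v$. This yields $\kappa(cn)\le40/9+o(1)$, which proves (8).

The error in (11) is therefore $o(1)$. Under the hypotheses of (9), we have $F(G^*)=F(G-v'w')$ and $r_vr_w=O(1)$. Each edge has two orientations, and only $o(n)$ pairs are invalid. So (11) gives (9). ∎

For fixed $L$ and $\epsilon>0$, it follows that every $L$-Lipschitz $F$ satisfies
$$\mathbb P(|F(G)-\mathbb EF(G)|>\epsilon n)\le e^{-\Omega(n)}.\tag{12}$$
To see this, repeatedly reveal a uniformly chosen unrevealed edge at the first vertex that has one, until $m\le\epsilon n/(2L)$. At each stage the conditional law is $\mathbb P_H$, and by (8) the Doob martingale has increments at most $5L$. At the end, $|F-\mathbb E_HF|\le Lm\le\epsilon n/2$. Azuma's inequality gives (12).

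## 6. The limit and its derivatives

A *state* $(H,A)$ is a history together with a set $A$ of vertices that are not incident with $H$. A sequence of states *converges to* $(u,\pi)$ if
$$m(H)/n\to u>0,\qquad \tfrac1n\#\{v\in A:d_v=k\}\to\pi_k\quad(k\ge0).$$
Then $\sum_kk\pi_k\le u$. Put $h(z)=\sum_k\pi_kz^k$ and define
$$\dot\xi_s=-h'(\xi_s)/u,\quad\xi_0=1,\qquad\varphi(u,\pi)=\int_0^1h(\xi_s)\,ds.\tag{13}$$

The function $h'/u$ is continuous and nondecreasing, with values in $[0,1]$. So a solution exists, and $\xi_s\ge1-s$. By monotonicity, changing $h'/u$ uniformly by at most $\epsilon$ changes any solution by at most $\epsilon$. In particular the solution is unique.

**Lemma 9.** Suppose the states converge to $(u,\pi)$, and let $G$ have law $\mathbb P_H$. Run the algorithm on $\Gamma=G[A]$ with fresh labels. Put $\eta_t=(1-t)h'(\xi_t)/u$. For fixed $t,k,j$, in probability,
$$\tfrac1n\#\{v\in I_t:d_v=k\}\to\pi_k\int_0^t\xi_s^k\,ds,$$
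$$\tfrac1n\#\{v\in A_t:d_v=k,\ \deg_{\Gamma[A_t]}v=j\}\to(1-t)\pi_k\binom kj\eta_t^j(\xi_t-\eta_t)^{k-j}.$$
If $\Gamma^q$ retains each edge of $\Gamma$ independently with probability $q\in(0,1]$, then $\mathbb Ef(\Gamma^q)/n\to\varphi(u/q,\pi)$.

*Proof.* First consider $\Gamma_{\le K}$, and truncate $\pi$ and $h$ at $K$. By repeated use of (N), balls of fixed radius about two distinct given vertices converge jointly to balls in two independent trees (compare [5]).

In such a tree, a root with $d_v=k$ has $k$ slots. Each slot independently holds a child of type $j\le K$ with probability $j\pi_j/u$, and is otherwise empty. A child of type $j$ has $j-1$ slots. By Chebyshev's inequality and the decreasing-path bound used in (5), the empirical frequencies converge to the corresponding tree probabilities.

We compute these by the usual recursion [11, 14]. Call a slot *taken* at time $s$ if it holds a child that is selected by time $s$ in the child's own subtree. Call it *live* if the child is available there. A vertex with label $s$ is selected in its subtree exactly when none of its slots is taken at time $s$. So the probability $\xi_s$ that a slot is not taken satisfies
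$$1-\xi_s=\int_0^s\sum_j\frac{j\pi_j}u\,\xi_r^{j-1}dr,$$
which is (13). A slot is live at time $t$ with probability $\eta_t$. The root is available when its label exceeds $t$ and no slot is taken, and its available neighbours are then the children in live slots. This gives both formulas for $\Gamma_{\le K}$.

Now let $K\to\infty$. The truncated functions $h'$ converge uniformly, so the solutions $\xi$ do too. A vertex has the same status and the same number of available neighbours in $\Gamma$ and $\Gamma_{\le K}$, unless it is within distance $2$ of
$$\{v:d_v>K\}\cup\big(I(\Gamma)\triangle I(\Gamma_{\le K})\big).$$
By (4) and (U1), the expected number of such vertices is at most $\varepsilon_Kn$. This proves the two limits.

Edge percolation multiplies the probability that a slot holds a child of each type by $q$. The same argument, summed over $k$, gives the last claim. ∎

*Proof of Theorem 1.* Apply Lemma 9 with $H=\emptyset$ and $A=[n]$, so that $\xi=x$ and $\eta=y$. Summing over $k$ gives the limits of $S/n$ and of $\mu^n_t([j,\infty))$ for fixed $t$ and $j$.

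The functions $t\mapsto\mu^n_t([j,\infty))$ are nonincreasing and their limits are continuous. Hence the convergence is uniform in $t$. Finally,
$$\sum_{j>K}(1+j)\mu_t^n(j)\le\sum_{j>K}(1+j)\mu^n_0(j)\le\varepsilon_K ,$$
and the same holds for $\mu_t$. ∎

For Theorem 2 we need the effect of deleting one vertex or one edge, up to $o(1)$. Lemma 5 allows us to obtain it by differentiating the limit in Lemma 9.

**Lemma 10.** Let $p_0+p_1<1$ and $0<t<1$. Suppose the states $(H,A)$ converge to
$$u=\lambda x_t^2,\qquad\pi_k=(1-t)p_kx_t^k.\tag{14}$$
Then:

(i) if $v\in A$, $d_v=k$ and $p_k>0$, then $\mathbb E_HD_v(G[A])\to a_k(t)$;

(ii) $\frac1m\mathbb E_H\sum_{e}D_e(G[A])\to-b(t)$, where the sum is over the edges of $G[A]$.

*Proof.* At the point (14) we have $h(z)=(1-t)g(x_tz)$ and $\xi_s=x_{t+(1-t)s}/x_t$. In particular $\xi_1>0$. Let $h_*$ be the value of $h(\xi_1)$ at this point.

When $u$ or one coordinate $\pi_k$ is slightly perturbed, separation of variables in (13) gives
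$$u\int_{\xi_1}^1\frac{dz}{h'(z)}=1,\qquad\varphi=h_*+u\int_{\xi_1}^1\frac{h(z)-h_*}{h'(z)}\,dz,$$
with $h_*$ held fixed. By the first identity, $\xi_1$ is differentiable in the parameters. When we differentiate the second, the boundary term vanishes. We obtain
$$\partial_u\varphi=\frac1u\int_0^1(h(\xi_s)-h_*)\,ds=b(t),$$
$$\partial_{\pi_k}\varphi=\int_0^1\Big(\xi_s^k-k\xi_s^{k-1}\frac{h(\xi_s)-h_*}{h'(\xi_s)}\Big)ds=a_k(t).$$

(i) Fix $0<\epsilon<\pi_k/3$. Delete vertices of degree $k$ from $A$ one at a time, obtaining sets $A^i$ for $i\le\epsilon n$. By symmetry, $\mathbb E_HD_v(G[A^i])$ has the same value $\alpha_i$ for all $v\in A^i$ of degree $k$. There are at least $\pi_kn/2$ such vertices, so
$$|\alpha_i-\alpha_0|\le2\omega_n(\epsilon)/\pi_k.$$
By telescoping and Lemma 9,
$$\frac1n\sum_{i<\epsilon n}\alpha_i\to\varphi(u,\pi)-\varphi(u,\pi-\epsilon\mathbf 1_{\{k\}}).$$
Divide by $\epsilon$ and let $\epsilon\to0$. Lemma 5 gives $\alpha_0\to\partial_{\pi_k}\varphi$.

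(ii) Put $\Gamma=G[A]$ and $\Sigma(\Gamma)=\sum_eD_e(\Gamma)$. Differentiating the product measure gives
$$\frac d{dq}\mathbb Ef(\Gamma^q)=\frac1q\mathbb E\Sigma(\Gamma^q).$$
Let $W$ be the set of endpoints of the deleted edges. Then $\Gamma-W=\Gamma^q-W$, so
$$|\Sigma(\Gamma^q)-\Sigma(\Gamma)|\le2n\,\omega_n(|W|/n),\qquad \mathbb E|W|\le(1-q)\sum_vd_v.$$
By Lemma 5 and Markov's inequality,
$$\lim_{\epsilon\to0}\limsup_n\sup_{q\ge1-\epsilon}\tfrac1n\mathbb E|\Sigma(\Gamma^q)-\Sigma(\Gamma)|=0.$$
On the other hand, Lemma 9 gives
$$\frac1n\int_{1-\epsilon}^1\mathbb E\Sigma(\Gamma^q)\frac{dq}q\to\varphi(u,\pi)-\varphi\big(u/(1-\epsilon),\pi\big).$$
Dividing by $\epsilon$ and letting $\epsilon\to0$ yields $\mathbb E\Sigma(\Gamma)/n\to-u\,\partial_u\varphi$. Since $m/n\to u$, this proves (ii). ∎

## 7. Proof of Theorem 2

We use the exploration of [6]. By time $t$, reveal the vertices with labels at most $t$, their labels, and the history $H_t$ of all edges at $I_t$. Given this information, $G$ has law $\mathbb P_{H_t}$. The remaining labels are independent, uniform on $(t,1]$, and independent of $G$. So the Doob martingale of $S$ is
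$$X_t=|I_t|+\mathbb E_{H_t}f(G[A_t]).$$

**Step 1: many edges are never revealed.** Choose $k_0\ge2$ with $p_{k_0}>0$. Call $v$ a *leader* if $d_w\le k_0$ throughout $N[v]$ and $v$ has the smallest label in $N[v]$. Leaders are selected. Let $Z$ count the edges both of whose endpoints are neighbours of leaders. These edges are not in $H_1$, so $m(H_1)\ge2Z$.

By (N), with probability bounded away from zero, the $3$-ball about a given vertex of degree $k_0$ is a tree whose vertices all have $d_w=k_0$. In that case, choose a three-edge path having the given vertex as an inner vertex. Both ends of the path are leaders with probability $(k_0+1)^{-2}$, and then its middle edge is counted by $Z$. Thus $\mathbb EZ=\Omega(n)$.

Changing one label or one edge changes $Z$ by a bounded amount. Apply McDiarmid's inequality to the labels, and (12) to $\mathbb E[Z\mid G]$. For some $c>0$ we get
$$\mathbb P(m(H_1)<cn)\le e^{-\Omega(n)}.$$

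Let $\tau$ be the first time at which $m(H_t)<cn$, and put $M_t=X_{t\wedge\tau}-\mathbb ES$. Then $M_1=S-\mathbb ES$ except with exponentially small probability, and both are bounded by $n$. It therefore suffices to prove the theorem for $M_1$. We check the hypotheses of Lemma 6.

**Step 2: the size of the jumps.** Suppose selecting $v$ changes the state from $(H,A)$ to $(H',A')$. The jump is
$$J_v=1+(\mathbb E_{H'}-\mathbb E_H)f(G[A'])-\mathbb E_H\big[f(G[A])-f(G[A'])\big],\tag{15}$$
where $A$ and $A'$ are held fixed inside the expectations. The history gains at most $d_v=o(n)$ edges, so $m\ge cn/2$ throughout. By (4) and (8),
$$|J_v|\le1+10d_v+(d_v+1).$$
Also $J_v=0$ unless $v\in I$.

**Step 3: vertices of high degree are rarely selected.** By (U1) there is $\delta>0$ such that, deterministically, at least $\delta n$ vertices of positive degree remain available during the first $\lfloor\delta n\rfloor$ selections. In particular $m\ge\delta n$ at these steps.

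Suppose $v$ is available at such a step and $d_v\ge1$. The next selected vertex is uniform among the available ones, so it equals $v$ with probability at most $1/(\delta n)$. With probability at least $\delta/2$ it is another vertex of positive degree. By the lower bound in Lemma 7, $v$ is therefore blocked at this step with probability at least $c_1d_v/n$, for a constant $c_1>0$. Hence
$$\mathbb P(v\in I)\le\frac1{\delta n}\sum_{i\ge0}\Big(1-\frac{c_1d_v}n\Big)^i+\Big(1-\frac{c_1d_v}n\Big)^{\lfloor\delta n\rfloor}\le\frac C{d_v}.$$
With Step 2, this gives $\mathbb EJ_v^2\le C'(d_v+1)$.

**Step 4: the quadratic variation.** Fix $t\in(0,1)$. By Lemma 9, $\frac1n\#\{v\in A_t:d_v=k\}\to(1-t)p_kx_t^k$ in probability. The expected number of loops is $O(\sum_vd_v^2/n)=o(n)$. So Theorem 1 and (U) give
$$\frac{m(H_t)}n\to\lambda-2\int_0^tx_sg'(x_s)\,ds=\lambda x_t^2$$
in probability. Thus $(H_t,A_t)$ converges in probability to (14).

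Consider any deterministic sequence of states $(H,A)$ with this limit. Select $v\in A$ of degree $k$, where $p_k>0$. By (N), its neighbours $w_1,\dots,w_k$ are asymptotically independent. With probability at least $1-\varepsilon_{K'}-o(1)$, they are distinct, different from $v$, and have degrees at most $K'$ that lie in the support of $p$. Each of them belongs to $A$ and has degree $j$ with limiting probability
$$j\pi_j/u=(1-t)jp_jx_t^{j-2}/\lambda .$$

Fix any sequence of such tuples, and evaluate (15) one edge and one vertex at a time. All the intermediate states converge to (14).

- The function $f(G[A'])$ does not depend on edges at $v,w_1,\dots,w_k$. By (9) and Lemma 10(ii), each of the $k$ new edges contributes $-2b(t)+o(1)$.
- By Lemma 10(i), removing from $A$ a vertex of degree $j$ contributes $-a_j(t)+o(1)$.

Consequently
$$J_v=1-a_k(t)-2kb(t)-\sum_{i:\,w_i\in A}a_{d_{w_i}}(t)+o(1).$$
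The error is uniform over the tuples, since the sequence of tuples was arbitrary. By Step 2 the jump is bounded. Hence its conditional second moment converges to the expectation in (1).

Write $Q_t(v)$ for this conditional second moment in the state $(H_t,A_t)$. Then
$$V_K=\int_0^1\frac{\mathbf 1\{t<\tau\}}{(1-t)n}\sum_{v\in A_t,\ d_v\le K}Q_t(v)\,dt .$$
Degrees $k\le K$ with $p_k=0$ contribute $o(1)$. By the preceding argument, applied along almost surely convergent subsequences, the integrand converges in probability for each $t\in(0,1)$. It is bounded for fixed $t$, so it converges in $L^1$. Its mean is bounded uniformly in $t$ and $n$, because $\mathbb E|A_t|\le(1-t)n$.

Dominated convergence now shows that $V_K$ converges in $L^1$ to the sum of the terms $k\le K$ in (1). By Lemma 6, $\sigma^2<\infty$, $\mathbb EM_1^2/n\to\sigma^2$, and $M_1/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.

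**Step 5: positivity.** As $t\to1$, we have $a_{k_0}(t)\to1$ and $y_t/x_t\to0$. So for $t$ near $1$, the variable $Y_1(t)$ takes each of the distinct values $0$ and $a_{k_0}(t)$ with positive probability. The expectation in the term $k=k_0$ of (1) is then at least $k_0\operatorname{Var}Y_1(t)>0$. Hence $\sigma^2>0$. ∎
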